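# Graphs of bounded mim-width are almost polynomially χ-bounded

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that for all $k\in\mathbb N$ and $\varepsilon>0$ there is $c$ such that every graph of mim-width at most $k$, with clique number $\omega$ and maximum degree $\Delta\ge1$, has chromatic number at most $\omega^c\Delta^\varepsilon$. The same method gives the bound $\omega^c n^\varepsilon$ for $n$-vertex graphs in any class of bounded VC-dimension that excludes an induced minor. In particular, such graphs contain a clique of polynomial size or a stable set of size $n^{1-\varepsilon}$.

## 1 Introduction

**χ-boundedness.** A hereditary class of graphs is *χ-bounded* if the chromatic number $\chi(G)$ of its members is bounded by a function of their clique number $\omega(G)$. It is *polynomially χ-bounded* if this function can be taken to be a polynomial. Briański, Davies and Walczak [5] showed that the second property is strictly stronger, so polynomial bounds have to be obtained from the structure of the class at hand.

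Width parameters are a natural source of such structure. Dvořák and Král' [6] proved that classes of bounded cliquewidth are χ-bounded, and Bonamy and Pilipczuk [3] made the bound polynomial. Bourneuf and Thomassé [4] extended this to bounded twin-width.

**Mim-width.** Cliquewidth generalizes in a second direction, introduced by Vatshelle [19]. A graph has bounded *mim-width* if it can be recursively decomposed along cuts that contain no large induced matching. This covers bounded cliquewidth, and also interval graphs, permutation graphs and circular-arc graphs [2], whose cliquewidth and twin-width are unbounded. A cut in such a decomposition may display arbitrarily many different neighborhoods. Hence there is no finite semigroup of relabelings to which the factorization argument of [3] could be applied.

Even the χ-boundedness of these classes is recent. Nikabadi and Rzążewski [17] proved it for the more general parameter sim-width, and they report an independent proof by Briański, Giocanti, Legrand-Duchesne, Micek, Oum and Walczak. The bounds in [17] come from repeated applications of Ramsey's theorem and are very large. More generally, an induced-minor-closed class is χ-bounded exactly when it omits some Burling graph [10].

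**Our results.** We show that the dependence on the clique number becomes polynomial once an arbitrarily small power of the maximum degree $\Delta(G)$ is allowed.

**Theorem 1.1.** *For all $k\in\mathbb N$ and $\varepsilon>0$ there is $c$ such that every graph $G$ of mim-width at most $k$ with at least one edge satisfies*
$$\chi(G)\le \omega(G)^c\cdot\Delta(G)^\varepsilon .$$

This falls short of polynomial χ-boundedness, which we leave open. In particular, Theorem 1.1 does not imply the theorem of [3]. What it shows is that a superpolynomial gap between $\chi$ and $\omega$ can occur only in graphs whose chromatic number is subpolynomial in their maximum degree.

The argument uses little about mim-width, and it applies to many classes that are not χ-bounded at all. We write $|G|$ for the number of vertices of $G$.

**Theorem 1.2.** *For every graph $H$, every $d\in\mathbb N$ and every $\varepsilon>0$ there is $c$ such that every graph $G$ of VC-dimension at most $d$ with no induced minor isomorphic to $H$ satisfies*
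$$\chi(G)\le \omega(G)^c\cdot|G|^\varepsilon .$$

The factor $|G|^\varepsilon$ cannot be deleted here. Intersection graphs of segments satisfy both hypotheses, and they include triangle-free graphs of arbitrarily large chromatic number [18].

Theorem 1.2 implies that for every $\varepsilon>0$ there is $\delta>0$ such that each $n$-vertex graph in the class has a clique of size $n^\delta$ or a stable set of size $n^{1-\varepsilon}$. Nguyen, Scott and Seymour [14] proved the Erdős–Hajnal property for bounded VC-dimension, which gives this with a small exponent on both sides. They also found stable sets of size $n^{1-o(1)}$ in graphs of *bounded* clique number that exclude an induced forest [15] or all induced subdivisions of a graph [16]. The combination of polynomial cliques and near-linear stable sets was known for intersection graphs of curves in the plane. This is due to Fox and Pach [7] when any two curves meet boundedly often, and to Fox, Pach and Suk [8] in general.

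**Our techniques.** We consider a minimal counterexample to the inequality $\alpha\omega^c\ge n^{1-\varepsilon}$, where $\alpha$ is the stability number. As in [7], small separators allow us to split a sparse graph at little cost. It follows that every large vertex subset of the counterexample is fairly dense.

We then look for many large, pairwise complete sets. For this we use the iterative sparsification method of [14], together with its central observation: if one vertex separates many pairs of near-twins, then a smaller pattern is forbidden among these near-twins. In [14] the induction on the pattern may return a sparse set of any polynomial size, and this loses too much for our purposes. We instead apply the induction to a random sample. The container argument of Kleitman and Winston [12] shows that the sample has no near-linear stable set, so it must have a large clique. The same argument, applied in the complement, turns that clique into a very dense subset of the original graph.

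## 2 Preliminaries

**Graph terminology.** Graphs are finite, simple and nonempty, and logarithms are binary. We write $N(v)$ for the neighborhood of $v$, and $N[v]=N(v)\cup\{v\}$. Two disjoint vertex sets are *complete* if all edges between them are present, and *anticomplete* if none is. A vertex outside a set $Z$ is *mixed on* $Z$ if it has both a neighbor and a non-neighbor in $Z$. An *induced minor* is obtained by deleting vertices and contracting edges.

A nonempty set $X$ is *$y$-dense* if $|X\setminus N(v)|\le y|X|$ for every $v\in X$. Since $v$ itself is counted here, the greedy algorithm finds a clique of size at least $1/y$ in $X$.

**Mim-width.** A *layout* of $G$ is a rooted binary tree whose leaves are the vertices of $G$. Each node defines a *cut* $(L,R)$, where $L$ is the set of leaves below the node and $R=V(G)\setminus L$. An *induced matching of size $t$* in this cut consists of $u_1,\dots,u_t\in L$ and $w_1,\dots,w_t\in R$ such that $u_i$ is adjacent to $w_j$ exactly when $i=j$. The *mim-width* of $G$ is the least $k$ for which some layout has no induced matching of size $k+1$ in any of its cuts. It does not increase under taking induced subgraphs. We assume throughout that $k\ge1$.

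For every $W\subseteq V(G)$ with $|W|\ge2$, some cut of the layout has at least $|W|/3$ vertices of $W$ on each side. To find it, walk down from the root, always towards the child with more vertices of $W$, until at most $2|W|/3$ remain.

**VC-dimension.** A set $W\subseteq V(G)$ is *shattered* if every subset of $W$ equals $N(v)\cap W$ for some vertex $v$. The *VC-dimension* of $G$ is the largest size of a shattered set. We need one standard consequence of its boundedness.

**Lemma 2.1.** *For every $d$ there is $a\ge1$ with the following property. If $G$ has VC-dimension at most $d$, $X\subseteq V(G)$ is nonempty and $0<z\le1/2$, then $X$ has a partition into at most $z^{-a}$ parts such that any $u,u'$ in the same part satisfy $|(N(u)\triangle N(u'))\cap X|\le z|X|$.*

*Proof.* Haussler's packing theorem [9] says that a family of subsets of $X$ with VC-dimension at most $d$, any two of which differ in at least $\zeta|X|$ elements, has at most $e(d+1)(2e/\zeta)^d$ members. Take a maximal such family among the sets $N(u)\cap X$ with $u\in X$, for $\zeta=z/2$. Group the vertices of $X$ by a nearest member of this family. ∎

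**Breakable classes.** The following definition isolates the only other property that our proof uses.

**Definition 2.2.** A hereditary class $\mathcal C$ is *breakable* if for every $\varepsilon\in(0,1)$ there is $\delta\in(0,1)$ such that the following holds. Every $G\in\mathcal C$ with $\Delta(G)+1\le\delta|G|$ contains nonempty, pairwise anticomplete sets $Q_1,\dots,Q_\ell$ with $\ell\ge2$ and
$$\sum_{i=1}^\ell|Q_i|^{1-\varepsilon}\ge|G|^{1-\varepsilon}.$$

A *balanced separator* of $G$ is a set $S$ such that $V(G)\setminus S$ is the union of two anticomplete sets, each of size at most $2|G|/3$.

**Lemma 2.3.** *Let $\mathcal C$ be hereditary. Suppose that for every $\eta>0$ there is $\delta\in(0,1)$ such that each $G\in\mathcal C$ with $\Delta(G)+1\le\delta|G|$ has a balanced separator of size at most $\eta|G|$. Then $\mathcal C$ is breakable.*

*Proof.* Given $\varepsilon\in(0,1)$, take $\eta=1-(2/3)^\varepsilon<1/3$. Let $n=|G|$, and let $Q_1,Q_2$ be the two sides of the separator. Both are nonempty, and
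$$|Q_1|^{1-\varepsilon}+|Q_2|^{1-\varepsilon}\ge(1-\eta)n\cdot(2n/3)^{-\varepsilon}=n^{1-\varepsilon}.\qquad∎$$

Korhonen and Lokshtanov [13] proved that every $m$-edge graph excluding $H$ as an induced minor has a balanced separator of size $O_H(\sqrt m)$. Thus the class of all such graphs is breakable. For mim-width, both required properties can be checked directly.

**Lemma 2.4.** *Fix a layout witnessing that $G$ has mim-width at most $k$. In each of its cuts $(L,R)$, at most $k\Delta(G)$ vertices of $L$ have a neighbor in $R$. Moreover, $G$ has VC-dimension at most $3k$, and the class of graphs of mim-width at most $k$ is breakable.*

*Proof.* Let $D$ be the set of vertices of $L$ with a neighbor in $R$, and let $R'\subseteq R$ be a minimal set dominating $D$. Each vertex of $R'$ has a neighbor in $D$ that is adjacent to no other vertex of $R'$. This gives an induced matching, so $|R'|\le k$ and $|D|\le k\Delta(G)$. If both sides of the cut have at least $|G|/3$ vertices, then $D$ is a balanced separator. So Lemma 2.3 applies.

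Suppose that a set $W$ of size $3k+1$ is shattered. Some cut $(L,R)$ has distinct vertices $x_1,\dots,x_{k+1}\in W\cap L$ and $y_1,\dots,y_{k+1}\in W\cap R$. Choose $w_{ij}$ with $N(w_{ij})\cap W=\{x_i,y_j\}$. If for every $i$ some $w_{ij}$ lies in $R$, then these vertices and the $x_i$ form an induced matching of size $k+1$. Otherwise there is $i$ such that all $w_{ij}$ lie in $L$, and they form such a matching with the $y_j$. Both cases are impossible. ∎

**Statement of the results.** We can now state the main technical theorem.

**Theorem 2.5.** *Let $\mathcal C$ be a breakable class of bounded VC-dimension. For every $\varepsilon\in(0,1)$ there is $c$ such that every $G\in\mathcal C$ satisfies*
$$\alpha(G)\,\omega(G)^c\ge|G|^{1-\varepsilon}.$$

**Corollary 2.6.** *For such a class $\mathcal C$ and every $\varepsilon>0$, there is $c$ such that $\chi(G)\le\omega(G)^c|G|^\varepsilon$ for all $G\in\mathcal C$.*

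*Proof.* We may assume that $\varepsilon<1$ and $\omega=\omega(G)\ge2$. Take $c$ from Theorem 2.5, and repeatedly remove a largest stable set. When $m$ vertices remain, the removed set has size $s\ge m^{1-\varepsilon}\omega^{-c}$. By concavity,
$$m^\varepsilon-(m-s)^\varepsilon\ge\varepsilon s\,m^{\varepsilon-1}\ge\varepsilon\omega^{-c}.$$
Hence there are at most $\varepsilon^{-1}\omega^c|G|^\varepsilon$ rounds. The factor $\varepsilon^{-1}$ is absorbed by increasing $c$. ∎

Theorem 1.2 is a special case of Corollary 2.6. For Theorem 1.1, it remains to replace the number of vertices by the maximum degree.

*Proof of Theorem 1.1.* Write $\Delta=\Delta(G)$. By Lemma 2.4, every matching across a cut of a suitable layout has at most $k\Delta$ edges. Treewidth is at most three times the largest size of such a matching [11, 19], so $G$ has treewidth at most $3k\Delta$.

A graph of treewidth at most $w$ and maximum degree at most $\Delta$, where $w,\Delta\ge1$, has a 2-coloring whose monochromatic components have at most $24w\Delta$ vertices [1]. Apply Corollary 2.6 with $\varepsilon/2$ to each of these components. This gives
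$$\chi(G)\le2\,\omega(G)^c(72k\Delta^2)^{\varepsilon/2}.$$
Since $\omega(G)\ge2$, increasing $c$ removes the constant factor. ∎

The next two sections prove Theorem 2.5.

## 3 Patterns and samples

**Patterns.** A *pattern* is a $0/1$ matrix $M$ with $p\ge0$ rows and $q\ge1$ columns. A graph *contains* $M$ if it has vertices $u_1,\dots,u_p$ and $w_1,\dots,w_q$ such that, for all $i$ and $j$, we have $u_i\ne w_j$, and $u_iw_j$ is an edge exactly when $M_{ij}=1$. Repetitions among the $u_i$, or among the $w_j$, are allowed. A graph that does not contain $M$ is *$M$-free*.

A graph of VC-dimension at most $d$ is $M$-free for the pattern whose rows are all the vectors in $\{0,1\}^{d+1}$. Therefore Theorem 2.5 follows from the next lemma, which is suited to induction.

**Lemma 3.1.** *Let $\mathcal C$ be a breakable class of bounded VC-dimension. For every pattern $M$ and every $\varepsilon\in(0,1)$ there is $c$ such that every $M$-free $G\in\mathcal C$ satisfies $\alpha(G)\,\omega(G)^c\ge|G|^{1-\varepsilon}$.*

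**Samples.** We will need to bound stable sets in a random sample of a graph that has no large sparse subset. This is a standard use of the algorithm of Kleitman and Winston [12], and we include the proof.

**Lemma 3.2.** *Let $J$ be a graph with vertex set $U$. Let $m\ge2$ be an integer, $1/m\le\beta\le1$ and $0<\theta\le1$. Suppose that every $Z\subseteq U$ with $|Z|\ge\beta|U|$ satisfies $\Delta(J[Z])+1\ge\theta|Z|$. If $v_1,\dots,v_m$ are chosen from $U$ uniformly and independently, then with probability at least $3/4$,*
$$\alpha(J[\{v_1,\dots,v_m\}])\le6\beta m+8\theta^{-1}\log^2m .$$

*Proof.* Fix a linear order on $U$. For a set $I\subseteq U$, run the following procedure. Start with $Z=U$ and $T=\emptyset$. While $|Z|\ge\beta|U|$, let $v$ be the first vertex of maximum degree in $J[Z]$.

- If $v\in I$, add $v$ to $T$ and delete $N[v]$ from $Z$.
- Otherwise, delete only $v$ from $Z$.

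Let $f(I)$ be the final set $Z$, so that $|f(I)|<\beta|U|$.

Each addition to $T$ multiplies $|Z|$ by at most $1-\theta$. Hence $|T|\le1+\theta^{-1}\ln(1/\beta)$, and so $|T|\le s:=\lfloor2\theta^{-1}\log m\rfloor$. Running the procedure on $T$ instead of $I$ produces the same steps, so $f(I)=f(T)$. If $I$ is stable, then $I\subseteq T\cup f(T)$.

Let $r=\lceil6\beta m+2s\log m+2\rceil$. Fix a set $P\subseteq\{1,\dots,m\}$ with $|P|\le s$, and condition on the vertices $v_i$ with $i\in P$. The probability that at least $r$ other indices $j$ satisfy $v_j\in f(\{v_i:i\in P\})$ is at most
$$\binom mr\beta^r\le(e\beta m/r)^r\le2^{-r}.$$
There are at most $(m+1)^s\le m^{2s}$ choices of $P$. So with probability at least $3/4$, this event occurs for none of them. In that case every stable set in the sample has size at most
$$s+r-1\le6\beta m+8\theta^{-1}\log^2m.\qquad∎$$

## 4 Treating a minimal counterexample

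We prove Lemma 3.1 by induction on the number of rows of $M$, simultaneously for all $\varepsilon$. Every graph contains a pattern with no rows, so the base case is vacuous. From now on $M$ has at least one row, $M'$ is obtained from $M$ by deleting its last row, and $\varepsilon\in(0,1)$ is fixed.

### 4.1 Consequences of minimality

We first choose the constants. Let $a$ be given by Lemma 2.1 for $\mathcal C$, and let $\delta$ be given by Definition 2.2 for $\varepsilon/2$. Put $\gamma=\varepsilon/8$. Let $c'\ge1$ be given by the induction hypothesis for $M'$ and $\gamma/4$. Set
$$\kappa=\frac{\gamma}{8c'},\qquad A=\frac2\kappa,\qquad\lambda=\frac{\delta\,2^{-2/\varepsilon}}8 .$$
Choose $m_0\ge2$ so that every $m\ge m_0$ satisfies
$$6m^{1-\gamma}+8\delta^{-1}m^{1/2}\log^2m\le m^{1-\gamma/2}\qquad\text{and}\qquad6+8m^\kappa\log^2m<m^{2\kappa}.\tag{1}$$
Let $y_0=\min(1/400,\ \lambda/8,\ 1/m_0)$. For $0<y\le y_0$, define
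$$m(y)=\big\lceil y^{-(A+2)/\gamma}\big\rceil\ge m_0\qquad\text{and}\qquad z(y)=\frac{y}{8\,m(y)^2}.$$
Since $z(y)$ is bounded below by a fixed power of $y$, there is $B\ge1$ such that
$$y^B\le y^A z(y)^a/8\qquad\text{for all }0<y\le y_0.\tag{2}$$
Finally, let $c=2B\log(1/y_0)$.

Suppose that the lemma fails for this $c$. Let $G\in\mathcal C$ be an $M$-free counterexample with the fewest vertices. Write $V=V(G)$, $n=|G|$ and $\omega=\omega(G)$. Edgeless graphs are not counterexamples, so $\omega\ge2$. Consequently,
$$n>\omega^c\ge2^c\ge y_0^{-B}.\tag{3}$$

The first claim says that large subsets of $V$ are not very sparse. It is the only place where we use breakability.

**Claim 1.** *Every nonempty $X\subseteq V$ satisfies $\Delta(G[X])+1>\delta\,(|X|/n)^{2/\varepsilon}\,|X|$.*

*Proof.* Let $D=\Delta(G[X])+1$, and suppose that the inequality fails. Start with the family $\{X\}$. As long as some member $Q$ has $|Q|\ge D/\delta$, replace it by the sets that Definition 2.2 provides in $G[Q]$ for $\varepsilon/2$.

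The set $X$ itself is replaced. We therefore end with a family $\mathcal Q$ of pairwise anticomplete proper subsets of $V$, each of size less than $D/\delta$, such that $\sum_{Q\in\mathcal Q}|Q|^{1-\varepsilon/2}\ge|X|^{1-\varepsilon/2}$. By the minimality of $G$,
$$\alpha(G)\,\omega^c\ \ge\ \sum_{Q\in\mathcal Q}|Q|^{1-\varepsilon}\ \ge\ (D/\delta)^{-\varepsilon/2}\,|X|^{1-\varepsilon/2}\ \ge\ n|X|^{-\varepsilon}\ \ge\ n^{1-\varepsilon}.$$
This is a contradiction. ⌟

**Claim 2.** *There is no family of $\ell\ge2$ pairwise complete sets, each of size at least $n/\ell^c$.*

*Proof.* Some set $Q$ in such a family has $\omega(G[Q])\le\omega/\ell$. By minimality, $\alpha(G)\,\omega^c\ge\ell^c|Q|^{1-\varepsilon}\ge n^{1-\varepsilon}$, a contradiction. ⌟

### 4.2 Dense sets and near-modules

Call a number $y\in(0,y_0]$ *good* if $G$ has a $y$-dense set of size at least $y^An$. The following dichotomy is the main step. It produces either a much smaller good number, or a large set on which few vertices are mixed.

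**Claim 3.** *Let $0<y\le y_0$ satisfy $n\ge y^{-B}$. Let $Y\subseteq X\subseteq V$ with $|X|\ge y^An/2$ and $|Y|\ge|X|/2$. Then at least one of the following holds.*

1. *Some $y'\le y^2$ is good.*
2. *There is $Z\subseteq Y$ with $y^Bn\le|Z|\le y|X|$ such that at most $8y|X|$ vertices of $X\setminus Z$ are mixed on $Z$.*

*Proof.* Write $m=m(y)$ and $z=z(y)$. By (2),
$$|X|\ge y^{A-B}/2\ge4/z=32m^2/y.\tag{4}$$
Let $\mathcal P$ be the partition of $X$ given by Lemma 2.1 for $z$. A vertex $b\in X$ *splits* a part $P\in\mathcal P$ if $b$ is mixed on $P\setminus\{b\}$. Let $U_b$ be the union of the sets $P\setminus\{b\}$ over all parts $P$ that $b$ splits.

*Case 1: $|U_b|<y|X|$ for every $b\in X$.*

Let $s(P)$ be the number of vertices of $X$ that split $P$. Counting in two ways,
$$\sum_{P\in\mathcal P}s(P)\,|P|\le|X|\,(y|X|+1)\le2y|X|^2 .$$
So the parts with $s(P)>8y|X|$ cover at most $|X|/4$ vertices. The other parts cover at least $|X|/4$ vertices of $Y$. One of these parts, say $P$, satisfies
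$$|P\cap Y|\ge z^a|X|/4\ge y^Bn,$$
where the last step uses (2).

Choose $Z\subseteq P\cap Y$ of size $\lceil y^Bn\rceil$. Since $y^Bn\ge1$, inequality (2) gives $|Z|\le2y^Bn\le y|X|$. Every vertex of $X\setminus Z$ that is mixed on $Z$ splits $P$. Thus the second outcome holds.

*Case 2: $|U_b|\ge y|X|$ for some $b\in X$.*

Put $U=U_b$, and note that
$$|U|\ge y^{A+2}n\ge m^{-\gamma}n.\tag{5}$$
For each $u\in U$, fix a vertex $u^*\in U$ in the same part of $\mathcal P$ such that exactly one of $u,u^*$ is adjacent to $b$.

We show that $U$ contains an $m^{-\kappa}$-dense set of size at least $|U|/m$. Suppose that it does not. Choose $v_1,\dots,v_m$ from $U$ uniformly and independently, and let $S=G[\{v_1,\dots,v_m\}]$. We consider three events.

*(a) The sample has $m$ vertices and is $M'$-free.* For $i\ne j$, the probability that
$$v_j\in\{v_i,v_i^*\}\cup\big(N(v_i)\triangle N(v_i^*)\big)$$
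is at most $(2+z|X|)/(y|X|)$. By (4) and the definition of $z$, with probability at least $3/4$ this happens for no pair $i\ne j$. Assume that this is the case. Then $|S|=m$.

Suppose that $S$ contains $M'$, with row vertices $u_i$ and column vertices $w_j$. For each $j$, let $w_j'$ be whichever of $w_j,w_j^*$ has the adjacency to $b$ prescribed by the last row of $M$. Every $u_i$ is a sampled vertex different from $w_j$. Hence $u_i\ne w_j'$, and $u_i$ has the same adjacency to $w_j'$ as to $w_j$. Also $b\ne w_j'$, because $b\notin U$. So the vertices $u_i$ and $b$ as rows, and the vertices $w_j'$ as columns, show that $G$ contains $M$. This is impossible, so $S$ is $M'$-free.

*(b) The sample has no large stable set.* By (5), every $Z\subseteq U$ with $|Z|\ge m^{-\gamma}|U|$ has size at least $m^{-2\gamma}n$. Claim 1 then gives
$$\Delta(G[Z])+1\ge\delta m^{-4\gamma/\varepsilon}|Z|=\delta m^{-1/2}|Z|.$$
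Apply Lemma 3.2 to $G[U]$ with $\beta=m^{-\gamma}$ and $\theta=\delta m^{-1/2}$. By (1), with probability at least $3/4$ we have $\alpha(S)\le m^{1-\gamma/2}$.

*(c) The sample has no large clique.* By our supposition, the complement of $G[U]$ satisfies the hypothesis of Lemma 3.2 with $\beta=1/m$ and $\theta=m^{-\kappa}$. By (1), with probability at least $3/4$ we have $\omega(S)<m^{2\kappa}$.

With positive probability all three events occur. Then $S$ is an $M'$-free member of $\mathcal C$ on $m$ vertices, and
$$\alpha(S)\,\omega(S)^{c'}<m^{1-\gamma/2+2\kappa c'}=m^{1-\gamma/4}.$$
This contradicts the choice of $c'$, so the required dense set exists.

Put $y'=m^{-\kappa}$. Then $y'\le y^{\kappa(A+2)/\gamma}\le y^2$. By (5), the dense set has size at least $m^{-2}n=(y')^An$. Thus $y'$ is good, and the first outcome holds. ⌟

### 4.3 Concluding the proof

We apply Claim 3 once to start the process, and then repeatedly at the point where the process stops.

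**Claim 4.** *There is a good number.*

*Proof.* Let $Y$ be the set of vertices $v$ with $|N[v]|\ge4\lambda n$. If $V\setminus Y$ had at least $n/2$ vertices, it would violate Claim 1. Hence $|Y|\ge n/2$. By (3), we may apply Claim 3 with $y=y_0$ and $X=V$.

Suppose that its second outcome holds, with a set $Z$, and take $v\in Z$. Since $|Z|\le y_0n\le\lambda n$, the vertex $v$ has at least $3\lambda n$ neighbors outside $Z$. At most $8y_0n\le\lambda n$ of them are mixed on $Z$, and the rest are complete to $Z$. We have found two complete sets, each of size at least $y_0^Bn\ge n/2^c$. This contradicts Claim 2, so the first outcome holds. ⌟

*Proof of Lemma 3.1.* A $y$-dense set contains a clique of size at least $1/y$, so every good number is at least $1/\omega$. By Claim 4, we can therefore choose a good $y$ such that no $y'\le y^2$ is good. Let $X_0$ be a $y$-dense set of size at least $y^An$. By (3), we have $n>\omega^c\ge y^{-c}\ge y^{-B}$.

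Let $\ell=\lfloor1/(20y)\rfloor+1$. We construct sets $Z_0,\dots,Z_{\ell-1}$ and $X_0\supseteq X_1\supseteq\dots\supseteq X_\ell$, maintaining
$$|X_i|\ge(1-10yi)\,|X_0|.$$
Suppose that $X_i$ has been constructed for some $i<\ell$. Then $|X_i|\ge|X_0|/2$, so Claim 3 applies with $X=Y=X_i$. Its first outcome is excluded by the choice of $y$. Let $Z_i\subseteq X_i$ be the set from its second outcome, and let $X_{i+1}$ consist of the vertices of $X_i\setminus Z_i$ that are complete to $Z_i$.

In passing from $X_i$ to $X_{i+1}$ we lose three kinds of vertices:

- the set $Z_i$ itself, which has at most $y|X_0|$ vertices;
- at most $8y|X_0|$ vertices that are mixed on $Z_i$;
- the vertices anticomplete to $Z_i$, of which there are at most $y|X_0|$ because $X_0$ is $y$-dense.

So the invariant is preserved.

The sets $Z_0,\dots,Z_{\ell-1}$ are pairwise complete. Since $y\le1/400$, we have $\ell\ge1/(20y)\ge y^{-1/2}\ge2$. Therefore each of these sets has size at least
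$$y^Bn\ge n/\ell^{2B}\ge n/\ell^c .$$
This contradicts Claim 2. The induction is complete, and Theorem 2.5 follows. ∎

## 5 Conclusions

### 5.1 The dependence on ε

The exponent $c$ produced by our proof tends to infinity as $\varepsilon$ tends to zero. For mim-width, removing this dependence would already give a polynomial bound on the fractional chromatic number $\chi_f$, with no error term.

**Lemma 5.1.** *Fix $k\ge1$ and $c>0$. Suppose that for every $\varepsilon>0$ there is $K_\varepsilon$ such that all graphs $G$ of mim-width at most $k$ satisfy $\chi(G)\le K_\varepsilon\,\omega(G)^c|G|^\varepsilon$. Then they all satisfy $\chi_f(G)\le\omega(G)^c$.*

*Proof.* The class is closed under substituting a graph for a vertex. To see this, attach a layout of the substituted graph at the corresponding leaf. In a cut inside the new subtree, a vertex outside the substituted graph is complete or anticomplete to the lower side, so it lies in no induced matching of size at least two. In any other cut, an induced matching uses at most one vertex of the substituted graph.

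Apply the hypothesis to the $t$-th lexicographic power of $G$, in which the order, the stability number and the clique number are all raised to the power $t$. This gives
$$|G|^{t(1-\varepsilon)}\le K_\varepsilon\,\alpha(G)^t\,\omega(G)^{ct}.$$
Letting $t\to\infty$ and then $\varepsilon\to0$, we obtain $|G|\le\alpha(G)\,\omega(G)^c$.

Now substitute stable sets of arbitrary sizes for the vertices of $G$, and apply this inequality to the resulting graph. It follows that for every weighting of $V(G)$, some stable set carries at least an $\omega(G)^{-c}$ fraction of the total weight. Linear programming duality finishes the proof. ∎

### 5.2 Open problems

The main question left open is whether the factor $\Delta^\varepsilon$ in Theorem 1.1 is needed at all.

**Conjecture 5.2.** *For every $k$, the graphs of mim-width at most $k$ are polynomially χ-bounded.*

Our proof pays that factor in Claim 1, where a small separator is discarded at each step of a recursion of unbounded depth. Along this route, a proof of the conjecture would have to color the separators together with the pieces.

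Breakability is sufficient for the conclusion of Theorem 2.5, but it is a rather specific assumption. We do not know whether it can be replaced by χ-boundedness itself.

**Question 5.3.** *Let $\mathcal C$ be a hereditary χ-bounded class of bounded VC-dimension, and let $\varepsilon>0$. Is there $c$ such that $\chi(G)\le\omega(G)^c|G|^\varepsilon$ for all $G\in\mathcal C$?*
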